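\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gen}{\mathcal L}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of solvable Brownian motions]{Reflection Groups and the Classification of Solvable Brownian Motions in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension and for every weighted degree, the Riemannian metrics on bounded domains whose Brownian motion is diagonalized by orthogonal polynomials. They are exactly the chambers of cocompact reflection groups acting on products of round spheres and a Euclidean space, written in invariant coordinates. Nothing is assumed about curvature, symmetry, or the degree and singularities of the boundary. Every solvable diffusion with such a diffusion matrix is a product of spherical Dunkl and Heckman--Opdam processes. The main step shows that the distance to each wall is a one-dimensional diffusion, and identifies it by an argument from web geometry.
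\end{abstract}

\maketitle

\section{Introduction}

Give the variables $x_1,\dots,x_d$ positive integer degrees $w_1,\dots,w_d$, and let $P_n\subset A=\R[x]$ be the polynomials of degree at most $n$. Let $\Omega\subset\R^d$ be a bounded connected open set equal to the interior of its closure. We consider generators
\[
\gen=\rho^{-1}\sum_{i,j}\partial_i\,\rho\, g^{ij}\,\partial_j ,
\]
where $g$ is smooth and positive definite on $\Omega$, and $\rho$ is smooth, positive and integrable.

\begin{definition}
The diffusion is {\it solvable} if every $P_n$ has a basis of eigenfunctions of $\gen$ that is orthogonal in $L^2(\rho\,dx)$.
\end{definition}

The transition density is then a series in orthogonal polynomials. For $d=1$ the only example is the Jacobi process \cite{Ma}. With its two limits on unbounded intervals, it is the starting point of the classification scheme of Albanese and Kuznetsov \cite{AK}. For $d\ge2$ there is a new invariant, which neither changes of variables nor $h$-transforms can remove: the Riemannian metric $g^{-1}$. So the first question is which metrics have a solvable {\it Brownian motion}. By this we mean the case $\rho=(\det g)^{-1/2}$, where $\gen$ is the Laplace--Beltrami operator $\Delta$.

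We answer this question completely. {\it If the Brownian motion is solvable, then $\Omega$ is isometric to a product of Euclidean alcoves and of chambers of finite reflection groups in round spheres. Every such product occurs.}

Bakry, Orevkov and Zani \cite{BOZ} formulated the multidimensional problem and solved it for $d=2$ and the usual degree. Orevkov treated $d=2$ with arbitrary weights \cite{O1}, and a class of domains in $\R^3$ \cite{O2}. The closest general result is due to Soukhanov \cite{S1,S2}. He assumes that $\partial\Omega$ has the largest possible degree $2\sum w_i$ and proves that the metric is a product of Einstein metrics. He leaves open the sign of the curvature, and whether the factors have constant curvature when $d\ge4$.

Our theorem settles these points, but its main content is that no assumption on the degree is needed. Maximal degree already fails for the Wright--Fisher simplex and for the ball, whose boundaries have degrees $d+1$ and $2$ instead of $2d$. Under that assumption the curvature is controlled by counting degrees, and without it such a count is not available. For instance, let $Y_1,Y_2$ be noncommuting rotation fields on $S^2$. The Laplacian $(\partial_1+Y_1)^2+(\partial_2+Y_2)^2+\Delta_{S^2}$ on $S^1\times S^1\times S^2$ preserves the degree of polynomials, yet its scalar curvature is not constant. We therefore reconstruct the geometry from the walls of $\Omega$.

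Section \ref{s2} derives the algebraic form of the problem and shows that $\Ob$ is a reflection orbifold. Section \ref{s3} identifies the distance to a wall. Section \ref{s4} shows that each wall comes with a parallel vector field or a fibration by round spheres, and describes the examples. Section \ref{s5} contains the two classification theorems. The appendix states the results that we quote.

\section{Background from the theory of polynomial diffusions}\label{s2}

Write $F=\det g$ and $\Gamma(f,h)=\sum g^{ij}\partial_if\,\partial_jh$, and let $\nabla f=\Gamma(f,\cdot)$ be the gradient. Call a polynomial vector field {\it tame} if it preserves every $P_n$. Its flow is then complete and acts linearly on $P_n$. A factor of $F$ is {\it visible} if it vanishes on a $(d-1)$-dimensional part of $\partial\Omega$. We say that $F$ is the {\it reduced equation of the boundary} if all its irreducible factors $F_i$ are simple and visible.

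Part of the first lemma goes back to \cite{BOZ}.

\begin{lemma}\label{l:H}
Consider a solvable diffusion, and assume that it is the Brownian motion or that $F$ is the reduced equation of the boundary. Then $\rho=\mathrm{const}\cdot\prod|F_i|^{a_i}$, and
\begin{itemize}
\item[(H)] $\Omega$ is a component of $\{F\neq0\}$, $F$ is the reduced equation of the boundary, and $\Delta P_n\subset P_n$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\gen P_n\subset P_n$, we have $g^{ij}\in P_{w_i+w_j}$, and $X=\nabla\log\rho$ is tame. Symmetry gives
\begin{equation}\label{e:ibp}
\int_\Omega\big(h\,\gen x_i+\Gamma(h,x_i)\big)\rho\,dx=0
\end{equation}
for polynomials $h$, hence for $h\in C^1(\R^d)$. Near a boundary point with $F\ne0$, write the closed form $g^{-1}X$ as $dU$. Then \eqref{e:ibp} says that $e^{-U}\rho1_\Omega$ is almost everywhere constant, which is impossible. So $F=0$ on $\partial\Omega$.

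We use the following remark twice. If the flow of a tame field $Y$ preserves $\Ob$, and $Yf\ge0$ on $\Omega$ for some $f\in A$, then $Yf=0$. Indeed, $e^{sY}$ is a bounded group on $P_n$, so $e^{sY}f$ is both almost periodic and monotone in $s$.

For the Brownian motion $X=-\frac12\nabla\log F$. Hence $\nabla\log G$ is tame for each irreducible factor $G$, and it is tangent to the zero sets of the other factors. Visible factors are simple because $\rho$ is integrable. A set of codimension two does not disconnect, so $\Ob$ is the closure of a component of the complement of the visible hypersurfaces. If $G$ were not visible, the flow of $\nabla\log G$ would therefore preserve $\Ob$, and the remark would give $\Gamma(G,G)=0$. Thus $F$ is the reduced equation.

In both cases $d\log\rho=g^{-1}X$ is closed and has at most simple poles along $F=0$. So $\rho=e^Q\prod|F_i|^{a_i}$ with $Q\in A$. Each $\nabla\log F_i$ is tame. If $a_i\ne0$ this holds because $X$ is polynomial, and if $a_i=0$ it holds because the boundary term in \eqref{e:ibp} vanishes. This proves (H). Finally $\nabla Q$ is tame and tangent to $F=0$, so $Q$ is constant by the remark.
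\end{proof}

From now until subsection \ref{ss:ex} we assume (H). Put $Z=\nabla\log F$.

\begin{lemma}\label{l:centre}
All orbits of $Z$ converge to a single point $o\in\Omega$, and $\Hess\log F$ is nondegenerate at $o$. In particular $\Omega$ is simply connected.
\end{lemma}

\begin{proof}
Forward orbits stay in $\Omega$, because $F$ does not decrease along them. So $e^{sZ}$ is bounded on $P_n$ for $s\ge0$. Along some sequence $s_k\to\infty$ it converges to the spectral projection for the purely imaginary eigenvalues. On the coordinates this limit defines a polynomial map $\Pi:\R^d\to\R^d$ with $\Pi(\Omega)\subset\Omega$.

For $x\in\Omega$, monotonicity shows that $F$ is constant on the orbit of $\Pi(x)$, so $dF=0$ at $\Pi(x)$. Hence $F\circ\Pi$ is a positive constant on $\Omega$, and therefore on $\R^d$. Thus $\Pi(\R^d)$ lies in the bounded set $\Omega$, and $\Pi$ is a constant $o$. All orbits then converge to $o$ exponentially, so the linearization $g(o)\Hess\log F(o)$ of $Z$ is invertible.
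\end{proof}

The double cover in the next lemma was used by Soukhanov \cite{S1}.

\begin{lemma}\label{l:inv}
Near a smooth complex point of $\{F=0\}$, the metric is holomorphic and nondegenerate on the double cover $\varphi^2=F$. Every complete contraction of covariant derivatives of the curvature and of polynomials belongs to $A$. If $G$ divides $F$, then $\sqrt{|G|}$ is an eigenfunction of $\Delta$ on $\Omega$.
\end{lemma}

\begin{proof}
In local coordinates $(F,y)$ we have $\Gamma(F,F)=Fa$ and $\Gamma(F,y_i)=Fb_i$. Since $F$ is the determinant, $a\det\Gamma(y_i,y_j)$ is a unit. Now $\Gamma(\varphi,\varphi)=a/4$ and $\Gamma(\varphi,y_i)=\varphi b_i/2$, which proves the first claim. Consequently the contractions and $\Delta\sqrt G/\sqrt G$ are rational functions without poles in codimension one, so they are polynomials. The last one has degree at most $0$.
\end{proof}

\begin{lemma}\label{l:orb}
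$\Ob$ is a compact real analytic Riemannian orbifold. Its local groups are reflection groups, its regular part is $\Omega$, and polynomials are analytic on it.
\end{lemma}

\begin{proof}
Let $p\in\partial\Omega$ and $p(s)=e^{sZ}p$. The function $F(p(s))$ is analytic, nondecreasing and not identically zero. So $p(s)\in\Omega$ for $s>0$, and the Riemannian speed of this curve is $(\frac d{ds}\log F)^{1/2}=O(s^{-1/2})$. If all the polynomials $|\nabla^kF|^2$ vanished at $p$, repeated integration along the curve would give $F(p(s))=O(s^n)$ for every $n$. Hence they do not all vanish.

By Lemma \ref{l:inv}, each Taylor coefficient of the metric or of a polynomial, in normal coordinates $v$ at $p(s)$, is bounded in $s$. A subsequence $s\to0$ gives a formal metric in normal coordinates and a homomorphism $j:\hat A=\R[[x-p]]\to\R[[v]]$. It commutes with $\Delta$, and $jF\neq0$. The Jacobian $J$ of $j(x)$ satisfies $J^2=\text{unit}\cdot jF$, so $J\ne0$. The chain rule gives $\ord j(\partial_if)\ge\ord jf-1-\ord J$, whence
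\[
\ord f\le\ord jf\le(1+\ord J)\ord f .
\]
Thus $j$ embeds $\hat A$ as a closed subalgebra. The graded algebra $\cA\subset\R[v]$ spanned by its lowest order terms has dimension at least $cn^d$ in degrees below $n$, so it has transcendence degree $d$. It is stable under the flat Laplacian, hence under the flat $\Gamma$.

The quadratic forms in $\cA$ form a Jordan algebra of symmetric matrices. So there is an orthogonal splitting $v=(v',v'')$ such that they depend only on $v'$ and include $|v'|^2$. Then $\cA$ is bigraded and stable under the partial Laplacians $\Delta',\Delta''$. If $0\neq a\in\cA$ had bidegree $(k',k'')$ with $k''>0$, then $\Delta'^{k'}\Delta''^{k''-1}a^2$ would be a quadratic form in $v''$ with positive trace. Hence $\cA\subset\R[v']$, so $v'=v$. By Theorem \ref{a:MR}, $\cA=\R[v]^{W_p}$ for a finite group $W_p\subset O(d)$.

Let $q=|v|^2+a_k+\dots\in j\hat A$, with $a_k$ homogeneous of degree $k\ge3$. The Gauss lemma gives $\Gamma(q,q)-4q=4(k-1)a_k+\cdots$, so $a_k\in\cA$ and it can be removed. In the limit $|v|^2\in j\hat A$. The Euler field therefore preserves $j\hat A$, and $j\hat A=\R[[v]]^{W_p}$. This ring is regular, so $W_p$ is a reflection group.

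Now $x=\Psi(y)$ is a formal diffeomorphism in the basic invariants $y(v)$, and $F\circ\Psi$ is a unit times the discriminant. By Theorem \ref{a:Artin} we may make $\Psi$ analytic, keeping this property and a jet of high order. The metric pulled back by $v\mapsto\Psi(y(v))$ is holomorphic and nondegenerate outside codimension two, hence near $0$. It is positive definite at $0$.

Finally, a real point off the discriminant lifts to $V_+\oplus iV_-$, where $V_\pm$ are the eigenspaces of an element of $W_p$ with square $1$. There $g$ is positive definite only if $V_-=0$. So near $p$ the set $\Ob$ is exactly the image of the real chart.
\end{proof}

Let $M$ be the universal orbifold cover of $\Ob$ and $W$ its deck group. By Lemma \ref{l:centre}, $W$ is generated by reflections. They fall into finitely many conjugacy classes, and we call their fixed sets {\it mirrors}. Since $\Delta$ is symmetric on each $P_n$ and $A$ is dense in $L^2$,
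\begin{equation}\label{e:span}
A=\text{the span of the $W$-invariant eigenfunctions of $\Delta$ on $M$}.
\end{equation}

\section{The distance to a mirror}\label{s3}

\subsection{Main theorem}

\begin{theorem}\label{t:main}
$M$ is a manifold. Each mirror $N$ is connected and separates $M$. Its signed distance function $t$ is of one of two types.
\begin{itemize}
\item {\rm Flat:} the normal exponential map $N\times\R\to M$ is a diffeomorphism, and $\Delta t=0$.
\item {\rm Spherical:} each half of $M$ is a tube of some radius $T=\pi/(2\omega)$ around a submanifold of codimension $m+1\ge2$, and $\Delta t=-m\omega\tan\omega t$.
\end{itemize}
The subgroup of $W$ fixing $dt$ has finite index. In the flat case it acts on $t$ by an infinite cyclic group of translations.
\end{theorem}

The proof needs three lemmas.

\subsection{Parallel hypersurfaces}

Let $\hat N$ be a component of the set of unit normals to the walls, in the unit tangent bundle of the orbifold $\Ob$. It is a compact orbifold. Put $\gamma_t(\xi)=\exp(t\xi)$, and let $\theta(t,\xi)$ be the Jacobian of $\gamma:\hat N\times\R\to\Ob$.

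\begin{lemma}\label{l:iso}
$\theta$ does not depend on $\xi$. For each $f\in A$, the functions $f\circ\gamma_t$, $t\in\R$, span a finite-dimensional space.
\end{lemma}

\begin{proof}
Let $G$ be the irreducible factor of $F$ that vanishes on this wall, and let $f\in P_n$. In Fermi coordinates write
\[
f=\sum f_kt^{2k},\qquad \partial_t\log\theta=\Delta t=\sum H_kt^{2k+1}.
\]
The coefficients are rational functions on the complex hypersurface $\{G=0\}$. By analyticity it is enough to show that the $H_k$ are constant and that the $f_k$ span a finite-dimensional space.

At a generic point of the wall, the jets of the curvature and of $f$ are fixed by the reflection. The coefficients $f_k,H_k$ are polynomials in these jets that are invariant under $O(1)\times O(d-1)$. By Theorem \ref{a:Luna} they are integral over the $O(d)$-invariants, which lie in $A$ by Lemma \ref{l:inv}. So they are regular on the normalization of $\{G=0\}$.

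To study them at infinity, put $x_i=\varepsilon^{-w_i}X_i$ and regard $\varepsilon$ as a parameter. By (H), the coefficients of $\Delta$ in the variables $X$ are polynomials in $(X,\varepsilon)$. So are $\varepsilon^nf$ and $\varepsilon^{\deg G}G$. Let $\mathcal N$ be the normalization of $\{\varepsilon^{\deg G}G=0\}\subset\C^{d+1}$. Its coordinate ring is graded, with finite-dimensional pieces and only constants in degree $0$. The functions $\varepsilon^nf_k$ and $H_k$ are homogeneous of degrees $n$ and $0$. It remains to show that they have no pole on a component of $\{\varepsilon=0\}\subset\mathcal N$.

Choose generic linear coordinates $X=(u,y)$ with $y\in\C^{d-1}$. Near a generic point of such a component, $\mathcal N$ is parametrized by $\varepsilon=\eta^e$ and $u=u_1(y,\eta)$, with $u_1$ holomorphic. Put $z=u-u_1$. In the coordinates $(z,y)$ the coefficients of $\Delta$ are holomorphic in $(z,y,\eta)$. For $\eta\neq0$ the function $z$ is generically a unit times $t^2$. Hence
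\[
\Gamma(z,z)=za,\qquad\Gamma(z,y_i)=zb_i,\qquad \Delta z=\tfrac12a+O(z),
\]
with $a,b_i$ holomorphic and $a(0,y,\eta)\not\equiv0$. At a generic point, $a(0,y,\eta)=\eta^\kappa a_0(y,\eta)$ with $a_0$ a unit.

Now substitute $z=\eta^\kappa s^2$. Then
\[
\Gamma(s,s)=\tfrac14a_0+O(s^2),\qquad \Gamma(s,y_i)=\tfrac12sb_i,\qquad
2s\,\Delta s=\eta^{-\kappa}\Delta z-2\Gamma(s,s)=O(s^2),
\]
with holomorphic remainders. So $\Delta$ has holomorphic coefficients in $(s,y,\eta)$, and $s=0$ is noncharacteristic even for $\eta=0$. The problem $\Gamma(t,t)=1$, $t|_{s=0}=0$ therefore has a solution holomorphic in $(s,y,\eta)$. Since $\partial_t=\Gamma(t,\cdot)$, all $t$-derivatives of $\varepsilon^nf$ and of $\Delta t$ are holomorphic at $\eta=0$.
\end{proof}

Write $H=\theta'/\theta$, so that $\Delta t=H(t)$.

\begin{lemma}\label{l:tube}
All assertions of Theorem \ref{t:main} hold, except possibly the formulas for $\Delta t$.
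\end{lemma}

\begin{proof}
If $\theta$ has no zero, $\hat N\times\R\to\Ob$ is a local isometry from a complete orbifold, hence a covering. This is the flat case.

Otherwise let $T$ be the first positive zero of $\theta$ and $m$ its order. The order equals the multiplicity of the focal point, so $\gamma_T$ has constant rank $d-1-m$. Locally its image is a submanifold of codimension $m+1$, which the geodesics meet orthogonally. The image of $\hat N$ under the geodesic flow at time $T$ is closed and analytic. By dimension it contains an open part of the unit normal bundle of each such piece, and hence whole normal spheres. So it is the unit normal bundle of a compact immersed orbifold. The double of the normal disc bundle of radius $T$ then covers $\Ob$. This is the spherical case.

In both cases $t$ lifts to $M$, and the reflection is $t\mapsto-t$. The zero set $N$ is connected, because the fundamental group of $\hat N$ maps onto that of the covering space just constructed. This applies to every mirror through a point of $M$. So the isotropy group of $M$ at that point fixes all roots of the local reflection group, and is trivial. Thus $M$ is a manifold.

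Let $\Lambda\subset W$ be the stabilizer of $t$, and $W_*$ the group of elements acting by $t\mapsto\pm t+c$. We must show that $W_*$ has finite index. In the spherical case this is clear, since $M/\Lambda$ is compact.

In the flat case $M/\Lambda=\hat N\times\R$. The maps $x\circ\gamma_t$ form a bounded subset of a finite-dimensional space, so they are equicontinuous. Since the local groups are finite, their lifts $N\to M$ are equicontinuous too. Hence the leaves $\hat N\times\{t\}$ have bounded diameter. Moreover there is a constant $D$ such that, for every $p\in M$, the group $\Lambda$ is generated by elements that move $p$ by at most $D$. Each conjugate of $\Lambda$ has the same property, so there are only finitely many conjugates. It suffices to show that the normalizer of $\Lambda$ lies in $W_*$.

The shape operators of the leaves solve a Riccati equation on all of $\R$ with bounded curvature term, so $H$ is bounded. The slabs $|t-t_0|\le1$ of $M/\Lambda$ have bounded diameter and contain unit balls. Their volumes, and hence $\theta$, therefore lie between two positive constants. Thus $\zeta=\int dt/\theta$ is harmonic with bounded gradient, and $M/\Lambda$ has linear volume growth. If $w$ normalizes $\Lambda$, then $\zeta\circ w$ minus its average over the leaves is a bounded harmonic function on $M/\Lambda$. It is therefore constant. So $t\circ w$ is a function of $t$, and $w\in W_*$.

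Finally $W_*/\Lambda$ acts properly and cocompactly on the $t$-axis, which gives the last assertion.
\end{proof}

\subsection{Abelian relations}

In the flat case $W_*$ acts on the $t$-axis as the group generated by the reflections at $0$ and at some $T>0$, and we put $m=0$. In both cases the smooth $W_*$-invariant functions of $t$ on $M$ are the even, $2T$-periodic smooth functions. We call them {\it radial}. On them $\Delta$ acts as $L=\partial_t^2+H\partial_t$, with a complete system of analytic eigenfunctions
\[
Lu_n=-\lambda_nu_n,\qquad 0=\lambda_0<\lambda_1<\cdots.
\]
Let $\cE$ be their complex span. Let $t_1,\dots,t_q$ be the translates of $t$ by representatives of $W_*\backslash W$, and put $Su=\sum_\beta u(t_\beta)$. By \eqref{e:span}, $S\cE\subset\C[x]$.

We work with germs at a generic point $x_0\in\Omega$, and write $K=\C(x)$. The next lemma rests on the classical argument that a web has finite rank (see \cite{PP}).

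\begin{lemma}\label{l:web}
There are a finite Galois extension $K'/K$ and an integer $n_0$ such that $u_n(t_\beta)\in K'$ for $n\ge n_0$. The Galois group acts on these functions by permuting the indices $\beta$, independently of $n$. Along each prime divisor of the normalization of $\C^d$ in $K'$, their pole orders are bounded independently of $n$.
\end{lemma}

\begin{proof}
No identity $t_\beta=\pm t_{\beta'}+c$ holds for $\beta\neq\beta'$. So at $x_0$ the $dt_\beta$ are pairwise nonproportional, and the values $t_\beta(x_0)$ represent distinct interior points of $[0,T]$. The jets of $u\in\cE$ at these points can be prescribed freely. Hence the $k$-jets of the polynomials $Su$ span the space $J_k$ of $k$-jets of {\it all} sums $\sum a_\beta(t_\beta)$. In particular $J_k$ is defined over $K$.

Let $\cR_k$ be the space of $k$-jets of tuples $(a_\beta)$ whose sum has zero $k$-jet. For $k\ge q$ the powers $dt_\beta^k$ are linearly independent, so $\cR_k\to\cR_{k-1}$ is injective. For large $k$ it is therefore bijective at generic points. For such $k$, the elements of $J_k$ with zero $(k-1)$-jet form the span of the $dt_\beta^k$. The only $k$-th powers of covectors in this span are the multiples of the $dt_\beta^k$, because any $q+1$ nonproportional powers are independent. So the finite set of unit covectors $\{\pm dt_\beta\}$ is defined over $K$. Let $K'$ be the Galois extension generated by their components. It contains $H(t_\beta)=\Delta t_\beta$ and all $H^{(j)}(t_\beta)$.

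Consider the formal relations $\sum a_\beta(t_\beta)=0$ at $x_0$. In any relation, the $q$-th derivatives of the $a_\beta$ are fixed holomorphic combinations of the lower derivatives. So formal relations converge. They form a finite-dimensional $L$-stable space, whose jets fill $\cR_k$ at generic nearby points for large $k$. Let $p$ be the characteristic polynomial of $L$ on this space. The linear form $p(L)a_\beta$ on jets vanishes on $\cR_k$, so it factors through the sum. That is,
\begin{equation}\label{e:D}
(p(L)a_\beta)(t_\beta)=D_\beta\Big(\sum_{\beta'} a_{\beta'}(t_{\beta'})\Big)
\end{equation}
for a fixed differential operator $D_\beta$ with coefficients in $K'$.

Choose $n_0\geq1$ with $p(-\lambda_n)\ne0$ for $n\ge n_0$. Then $u_n(t_\beta)=D_\beta Su_n/p(-\lambda_n)$ lies in $K'$, and its poles are bounded by those of the coefficients of $D_\beta$. An automorphism that takes $dt_\beta$ to $\pm dt_{\beta'}$ takes $u_n(t_\beta)$ to a function of $t_{\beta'}$ with the same eigenvalue. It also fixes $Su_n$. By \eqref{e:D}, this function is $u_n(t_{\beta'})$.
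\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Bbbk=\C(u_n:n\ge n_0)$. This field embeds in $K'$, and its elements have proportional differentials. So it is the function field of a smooth projective curve $Y$. By Lemma \ref{l:web}, $S\Bbbk\subset K$. In a rational local coordinate $\eta$ write $L=a\partial_\eta^2+b\partial_\eta$, so that $dt^2=d\eta^2/a$. Two of the eigenvalue equations determine $a$ and $b$, so $a,b\in\Bbbk$. At a point of $Y$ we have
\[
L\eta^s=I(s)\eta^{s-j}+\cdots,\qquad j=\max(2-\ord a,\,1-\ord b),
\]
where $I\neq0$ is a polynomial of degree at most two with $I(0)=0$.

The $u_n\in\Bbbk$ have poles only at the finitely many singular points of $L$. As they are linearly independent, their pole orders are unbounded on a nonempty finite set $Y_\infty$. At these points $j\le0$, since otherwise the orders would be roots of $I$. So $dt^2$ has a pole of order at least two there.

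Let $R\subset\Bbbk$ be the ring of functions regular off $Y_\infty$. We claim that $R\subset\cE$. Suppose $u\in R$ and $u(t_\beta)$ has a pole along a prime divisor as in Lemma \ref{l:web}. The valuation of that divisor restricts to a place of $\Bbbk$ in $Y_\infty$, so the $u_n(t_\beta)$ have unbounded poles along it. This contradiction shows that each $u(t_\beta)$ is integral over $\C[x]$. Hence $u$ is bounded on $M$, so it is an analytic radial function, and $Su$ is a polynomial. The kernel of $S$ on analytic radial functions is finite-dimensional and $L$-stable. So $u$ is killed by a polynomial in $L$, which proves the claim.

The space $\cE\cap\Bbbk$ is spanned by the $u_n$ that it contains. At a point $y\notin Y_\infty$, the functions $L^ku$ with $u\in R$ therefore have bounded pole order. If $j\geq1$, every progression $s,s-j,s-2j,\dots$ with $s\ge0$ must then contain a root of $I$. Thus $j\le2$, and $a$ is regular at $y$. If $b$ has a pole, then $j=2$ and $I$ has an odd root $\le1$. This forces $a(y)\neq0$, and $b/a$ has a simple pole whose residue $2k$ is a positive even integer. An eigenfunction has a pole of order at most $2k-1$ there.

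We have shown that the quadratic differential $dt^2$ has poles and no zeros. So $Y=\mathbb P^1$, and the orders of the poles add up to $4$. The point $t=0$ gives a simple pole, because the elements of $\Bbbk$ are even in $t$. Orders $(1,3)$ would give $\Bbbk=\C(t^2)$, contradicting periodicity. So the orders are $(1,1,2)$, and $R=\C[\sigma]$ with $\sigma=\sin^2\omega t$. Periodicity and completeness of the $u_n$ give $\omega=\pi/(2T)$. From the behavior of $H$ at $0$ and $T$ we obtain
\[
L=4\omega^2\sigma(1-\sigma)\Big[\partial_\sigma^2+\Big(\frac1{2\sigma}+\frac{m+1}{2(\sigma-1)}+\sum_i\frac{2k_i}{\sigma-\sigma_i}\Big)\partial_\sigma\Big].
\]

Suppose that $\kappa=\sum k_i>0$. Subtracting a linear function from $L\sigma$ gives a nonzero element of $\cE\cap\Bbbk$ that vanishes at $\sigma=\infty$. Such elements form an $L$-stable space, so some $u_n$ vanishes at $\infty$, to an order $s\ge1$. Counting its poles gives $s<2\kappa$. Its leading term at $\infty$ then gives
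\[
-\lambda_n=4\omega^2s\,(m/2+2\kappa-s)>0,
\]
which is impossible. So $\kappa=0$, which means $H=-m\omega\tan\omega t$.
\end{proof}

\section{Properties of mirrors and examples}\label{s4}

For a spherical mirror $\alpha$ put $\ell_\alpha=\omega_\alpha^{-1}\sin\omega_\alpha t_\alpha$. For a flat mirror put $\ell_\alpha=t_\alpha$ and, from now on, $\omega_\alpha=0$. Then $\ell_\alpha$ is analytic, odd under the reflection $s_\alpha$, and
\begin{equation}\label{e:ell}
\Gamma(\ell_\alpha,\ell_\alpha)=1-\omega_\alpha^2\ell_\alpha^2,\qquad\Delta\ell_\alpha=-\lambda_\alpha\ell_\alpha,\qquad\lambda_\alpha=(m_\alpha+1)\omega_\alpha^2 .
\end{equation}
Let $W'\subset W$ be the normal subgroup of finite index that fixes all $d\ell_\alpha$.

\subsection{Root systems}

Join two mirrors if their reflections do not commute, and call the connected components of this graph {\it families}.

\begin{lemma}\label{l:roots}
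Within a family $c$, the numbers $\omega_\alpha=\omega$ and $\lambda_\alpha$ are constant. The $d\ell_\alpha$ are the unit roots of an irreducible finite reflection group, through which $W$ acts on their span $V_c$. Reflections of other families fix the $\ell_\alpha$. For $\alpha,\beta\in c$,
\begin{equation}\label{e:gram}
\Gamma(\ell_\alpha,\ell_\beta)=\langle\alpha,\beta\rangle-\omega^2\ell_\alpha\ell_\beta ,
\end{equation}
where $\langle\alpha,\beta\rangle$ is the inner product of the roots.
\end{lemma}

\begin{proof}
For $\alpha\neq\beta$, the $s_\beta$-odd function $\psi=\ell_\alpha-\ell_\alpha\circ s_\beta$ vanishes exactly when the two reflections commute. Suppose that they do not. We show that $\psi$ is a multiple of $\ell_\beta$.

If $\alpha$ were flat and $\beta$ spherical, $\psi$ would be bounded and harmonic with $W'$-invariant differential, hence zero. So the two mirrors have the same type.

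Let both be flat. Elements of $W'$ change $\psi$ by constants. Those that fix $t_\beta$ commute with $s_\beta$, so they fix $\psi$. Hence some $\psi-at_\beta$ is $W'$-invariant. Being harmonic and odd, it vanishes.

Let both be spherical. Then $\ell_\beta$ is the first Dirichlet eigenfunction of the connected domain $\{\ell_\beta>0\}/W'$. Hence $\lambda_\alpha\ge\lambda_\beta$. By symmetry equality holds, and $\psi$ is a multiple of $\ell_\beta$.

This gives the reflection groups. Now consider a plane spanned by two nonorthogonal roots. It contains $k\ge3$ root lines. If $k$ is odd they are all conjugate. If $k$ is even they form two classes under the dihedral group, and $\sum_1d\ell\otimes d\ell=a\sum_2d\ell\otimes d\ell$ in $S^2V_c$ for some $a>0$. By \eqref{e:ell},
\[
\tfrac k2-\omega_1^2\textstyle\sum_1\ell^2=a\big(\tfrac k2-\omega_2^2\sum_2\ell^2\big).
\]
In the flat case this gives $a=1$. In the spherical case $\sum_1\ell^2=a\sum_2\ell^2$, and this function is not constant. Otherwise $\ell_\alpha$ would be a multiple of $\sin\vartheta$ with $e^{i\vartheta}$ an eigenfunction. Then $|\nabla\vartheta|^2=\lambda_\alpha$, and $\ell_\alpha$ would attain its maximum on a hypersurface, contrary to $m_\alpha\geq1$. So $a=1$ and $\omega_1=\omega_2$. Thus all roots have the same length, which we take to be $1$.

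The difference of the two sides of \eqref{e:gram} defines a symmetric bilinear form on $V_c$ for which every root is isotropic. It vanishes on each plane with three root lines, hence on each pair of nonorthogonal roots. By irreducibility, the roots not orthogonal to a given root span $V_c$. So the form is zero.
\end{proof}

For a spherical family, $\Delta$ does not raise the degree of polynomials in the $\ell_\alpha$. So $\delta_c=\prod_{\alpha\in c}\ell_\alpha$, the anti-invariant of lowest degree, is an eigenfunction.

For a flat family, the $t_\alpha$ define an equivariant map from $M$ to a Euclidean space, on which $W$ acts as an affine Weyl group. Let $T_c$ be the quotient of that space by the translation lattice. By \eqref{e:gram}, the characters of $T_c$ pull back to eigenfunctions. So does the Weyl denominator $\delta_c=\prod\sin(\pi t_\alpha/d_\alpha)$. Here the product is over classes of parallel mirrors, and $d_\alpha$ is their spacing.

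By \eqref{e:span}, in both cases the $W$-invariant polynomials in these functions lie in $A$. We claim that
\begin{equation}\label{e:F}
F=\mathrm{const}\cdot\prod_c\delta_c^2 .
\end{equation}
Let $F_c$ be the product of the irreducible factors of $F$ that vanish on some mirror of $c$. It divides $\delta_c^2$, so on $M$ it vanishes exactly on the mirrors of $c$. Both $\sqrt{|F_c|}$ and $|\delta_c|$ are positive eigenfunctions on $\Omega$, with Dirichlet conditions on these walls and Neumann conditions on the others. So they are proportional, and \eqref{e:F} follows.

Let $K''$ be the field generated over $K$ by the spherical $\ell_\alpha$ and the characters of the $T_c$. Let $\cB$ be the integral closure of $\C[x]$ in $K''$. Its elements are bounded analytic functions on $M$.

\begin{lemma}\label{l:B}
The operator $\Delta$ acts locally finitely on $\cB$, and so does $\nabla t_\alpha$ for flat $\alpha$. For spherical $\alpha$, the field $\nabla\log\ell_\alpha$ acts locally finitely on the $s_\alpha$-invariant part of $\cB$. For spherical $\alpha,\beta$ in different families, $\Gamma(\log\ell_\alpha,\log\ell_\beta)$ is constant.
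\end{lemma}

\begin{proof}
The extension $K''/K$ is Galois. Its group is the product of the finite reflection groups, and is induced by $W$. By Theorem \ref{a:refl}, an inertia group can be nontrivial only along a divisor where some $\delta_c$ vanishes. By \eqref{e:F} such a divisor lies over $\{F=0\}$. All factors of $F$ are visible, so each prime divisor over $\{F=0\}$ is the Zariski closure of a mirror of $M$. At its generic point, $\operatorname{Spec}\cB$ is the double cover of Lemma \ref{l:inv}.

Since $\cB$ is normal, it follows that $\Delta$ and $\Gamma$ preserve $\cB$. It also follows that $s_\alpha$-odd elements are divisible by $\ell_\alpha$ when $\alpha$ is spherical. When $\alpha$ is flat, $\nabla t_\alpha$ is a multiple of $\nabla\log\chi$ for a character $\chi$, which is a unit. So all the operators preserve the stated spaces, and $\Gamma(\log\ell_\alpha,\log\ell_\beta)\in\cB$.

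The degree on $K$ has finitely many extensions to $K''$. They are given by Puiseux expansions in $\varepsilon$ after the substitution $x_i=\varepsilon^{-w_i}X_i$. The coefficients of $\Delta$ are polynomial in $\varepsilon$, so neither $\Delta$ nor any $\nabla\log b$ raises these degrees. The elements of $\cB$ whose degrees are all at most $n$ form a finite-dimensional space, which for $n=0$ consists of the constants.
\end{proof}

\subsection{Fibrations by spheres}

\begin{lemma}\label{l:fib}
If $\alpha$ is flat, then $\nabla t_\alpha$ is parallel. If $\alpha$ is spherical, there is a Riemannian submersion from $M$ onto the focal set $\Sigma=\{t_\alpha=T\}$. Its fibres are totally geodesic round spheres of dimension $m+1$, each being the union of the normal geodesics through a point of $\Sigma$. Moreover
\begin{equation}\label{e:hess}
\Hess\ell_\alpha=-\omega_\alpha^2\,\ell_\alpha\,\Pi_\alpha ,
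\end{equation}
where $\Pi_\alpha$ is the orthogonal projection onto the distribution $\cD_\alpha$ tangent to the fibres.
\end{lemma}

\begin{proof}
Write the cometric as $\partial_t^2+g_t$, with $g_t$ a cometric on $N$. Since $\theta$ depends only on $t$, we have $\Delta=L+\operatorname{div}(g_t\,d\,\cdot)$, where the divergence refers to the fixed volume of $N$.

In the flat case put $r=e^{it}$. By Lemma \ref{l:B} and boundedness, $\cB$ is spanned by functions $r^kh$ with $k\in\R$ and $h$ a function on $N$. In the spherical case normalize $\omega=1$ and put $r=\cos t$. Then $\nabla\log\ell_\alpha=-r\partial_r$. So an $s_\alpha$-invariant element of $\cB$ is a finite sum of terms $r^k(\log r)^lh$. It is analytic at $r=0$, so it is a polynomial in $r$, and its terms $r^kh$ again lie in $\cB$.

In both cases the functions $h$ are defined on a compact quotient of $N$. They span an algebra that contains $A|_N$. Applying $\Gamma$ to the $r^kh$ shows that $g_t=\sum r^jg_j$ is a finite sum. The $g_j$ are real; in the flat case this uses that $g_t$ is even in $t$.

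Suppose that the largest exponent $j$ is positive, and let $\Delta_j=\operatorname{div}(g_j\,d\,\cdot)$. The coefficient of $r^{k+nj}$ in $\Delta^n(r^kh)$ is $\Delta_j^nh$. By local finiteness it vanishes for large $n$. As $\Delta_j$ is symmetric, $\Delta_jh=0$. Applying this to products gives $g_j=0$, a contradiction. So no positive exponent occurs. In the flat case evenness now shows that $g_t$ is constant, so $\nabla t$ is parallel.

In the spherical case identify $N$ with the unit normal bundle of $\Sigma$, and split $TN$ by the normal connection. Jacobi fields show that at distance $\tau$ from $\Sigma$ the metric has the following blocks: the metric of $\Sigma$ plus $O(\tau)$ horizontally, $\tau^2$ times the round metric plus $O(\tau^4)$ vertically, and $O(\tau^3)$ in the mixed entries. Since $r=\sin\tau$, inversion gives
\[
g_t=r^{-2}g_{S}+g_\Sigma+k+O(r).
\]
Here $g_S$ is the round cometric of the normal spheres, $g_\Sigma$ is the horizontal lift of the cometric of $\Sigma$, and $k$ is vertical and independent of $r$. The remainder vanishes, because there are no positive exponents. Since $\theta=r^m$, the determinant of $g_S+r^2k$ on the fibres does not depend on $r$. As $k$ is real and symmetric, $k=0$.

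The cometric is therefore $\partial_t^2+\cos^{-2}t\,g_S+g_\Sigma$. This is the connection metric on a bundle of round spheres over $\Sigma$, whose fibres are totally geodesic. Formula \eqref{e:hess} for $\ell_\alpha=\sin t$ follows by differentiation.
\end{proof}

\subsection{Spherical chambers and alcoves}\label{ss:ex}

The following examples are classical (see \cite{DX,HO,BOZ}).

Let $W$ be a nontrivial finite reflection group of $\R^{n+1}$. Its basic invariants can be chosen as $|v|^2,x_1,\dots,x_n$. The $x_i$ are coordinates on a chamber of $S^n$, and we let $w_i$ be their degrees. Then $P_k$ consists of the restrictions of the invariants of degree at most $k$, so the Brownian motion is solvable. A single reflection gives the ball. The group of coordinate sign changes gives the Wright--Fisher simplex.

Let $W$ be an affine Weyl group. The real and imaginary parts of the exponential orbit sums of the fundamental weights provide coordinates on an alcove. Assign to a weight its pairing with the sum of the positive coroots. Then $P_k$ is spanned by the orbit sums of the dominant weights for which this number is at most $k$. Again the Brownian motion is solvable.

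Products of solvable Brownian motions are solvable.

\section{Classification of solvable diffusion processes}\label{s5}

\begin{theorem}\label{t:first}
{\bf First classification theorem.} Suppose that the Brownian motion of $(\Omega,g)$ is solvable or, more generally, that {\rm(H)} holds. Then $\Ob$ is isometric to
\[
\R^k/W_0\times S^{n_1}/W_1\times\dots\times S^{n_p}/W_p ,\qquad k,p\ge0,\quad n_i\ge2 .
\]
Here $W_0$ is a product of affine Weyl groups, the spheres are round of arbitrary radii, and $W_1,\dots,W_p$ are nontrivial finite reflection groups. The coordinates $x$ differ from those of subsection \ref{ss:ex} by a polynomial automorphism. Conversely, every such product has a solvable Brownian motion.
\end{theorem}

\begin{proof}
The converse was shown in subsection \ref{ss:ex}. By Lemma \ref{l:H} we may assume (H).

We first show that for two spherical mirrors, $\cD_\alpha$ and $\cD_\beta$ are equal or orthogonal. Along a normal geodesic of $\alpha$, formula \eqref{e:hess} gives
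\begin{equation}\label{e:geo}
\ell_\beta''=-\omega_\beta^2\,|\Pi_\beta\partial_t|^2\,\ell_\beta .
\end{equation}
If the families are different, then $\Gamma(\ell_\alpha,\ell_\beta)=a\ell_\alpha\ell_\beta$ by Lemma \ref{l:B}. Hence $\ell_\beta=h\cos^j\omega_\alpha t$, where $j=-a/\omega_\alpha^2$ is a nonnegative integer by analyticity at the focal set. By \eqref{e:geo} the ratio $\ell_\beta''/\ell_\beta$ is bounded, so $j\le1$. By symmetry, either $a=0$ or $a=-\omega_\alpha^2=-\omega_\beta^2$. Together with \eqref{e:gram}, this leaves two cases for any pair.
\begin{itemize}
\item[(i)] $\Gamma(\ell_\alpha,\ell_\beta)=0$. Then $\ell_\beta$ is constant on the totally geodesic spheres of $\alpha$, and \eqref{e:hess} gives $\cD_\alpha\perp\cD_\beta$.
\item[(ii)] $\omega_\alpha=\omega_\beta=\omega$, and $\Gamma(\ell_\alpha,\ell_\beta)+\omega^2\ell_\alpha\ell_\beta$ is constant. Differentiating in $t$ gives $\ell_\beta''=-\omega^2\ell_\beta$, so $\partial_t\in\cD_\beta$ by \eqref{e:geo}. Each sphere of $\alpha$ thus lies in a sphere of $\beta$. By symmetry $\cD_\alpha=\cD_\beta$.
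\end{itemize}

Let $\cD_1,\dots,\cD_p$ be the distinct distributions $\cD_\alpha$. Let $\cD_0$ be spanned by the parallel fields $\nabla t_\beta$ of the flat mirrors. Such a $t_\beta$ is affine along closed geodesics, hence constant on the spheres. So $\cD_0$ is orthogonal to the other $\cD_i$.

By \eqref{e:F} and \eqref{e:hess}, a vector orthogonal to all the $\cD_i$ lies in the kernel of $\Hess\log F$. This kernel is zero at $o$, by Lemma \ref{l:centre}. Since the ranks are constant,
\[
TM=\cD_0\oplus\cD_1\oplus\dots\oplus\cD_p .
\]

Let $i\ge1$ and $j\neq i$. The functions $\ell_\beta$ belonging to $\cD_j$ descend to the base of the $i$-th submersion. The distribution $\cD_j$ is spanned by their gradients if $j=0$, and is the image of their Hessians otherwise. So it is the horizontal lift of a distribution on that base, and $[\cD_i,\cD_j]\subset\cD_i+\cD_j$. Consequently every $\cD_i^\perp$ is integrable. A Riemannian submersion with totally geodesic fibres and integrable horizontal distribution is locally a product, so every $\cD_i$ is parallel.

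By de Rham's theorem, $M=\R^k\times\prod S^{n_i}$. Each reflection acts on one factor only, and each sphere carries a mirror. Hence $W=W_0\times\dots\times W_p$ as stated. By \eqref{e:span}, the $x_i$ generate the same algebra as the coordinates of subsection \ref{ss:ex}.
\end{proof}

For a conjugacy class $\mathcal O$ of mirrors, define $\delta_{\mathcal O}$ as we defined $\delta_c$, using only the mirrors in $\mathcal O$ and their spacings.

\begin{theorem}\label{t:second}
{\bf Second classification theorem.} For a solvable diffusion on $\Omega$ with diffusion matrix $g$, the following are equivalent:
\begin{itemize}
\item[(i)] $\det g$ is the reduced equation of the boundary;
\item[(ii)] the Brownian motion of $g$ is solvable.
\end{itemize}
In that case $(\Omega,g)$ is as in Theorem \ref{t:first}. The solvable generators with matrix $g$ are exactly
\begin{equation}\label{e:final}
\gen=\Delta+\sum_{\mathcal O}\kappa_{\mathcal O}\nabla\log\delta_{\mathcal O}^2 ,
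\end{equation}
where the real numbers $\kappa_{\mathcal O}$ are such that $\prod|\delta_{\mathcal O}|^{2\kappa_{\mathcal O}}$ is integrable for the Riemannian volume.
\end{theorem}

\begin{proof}
By Lemma \ref{l:H}, either condition implies (H). In turn (H) contains (i), and implies (ii) by Lemma \ref{l:orb}.

The $\delta_{\mathcal O}^2$ are invariant, so they lie in $A$, and their product is a constant multiple of $F$. All mirrors of one class have the same image in $\Ob$, whose Zariski closure is irreducible. So the $\delta^2_{\mathcal O}$ are the irreducible factors of $F$, and Lemma \ref{l:H} gives \eqref{e:final}.

Conversely, \eqref{e:final} preserves each $P_n$. It is symmetric when the $\kappa_{\mathcal O}$ are large, by integration by parts. Analytic continuation and dominated convergence extend this to all parameters for which the weight is integrable.
\end{proof}

The operator \eqref{e:final} is a sum of operators acting on the separate factors. On a sphere it is the spherical Dunkl Laplacian restricted to invariant functions \cite{DX}. On an alcove it is the Heckman--Opdam operator of a possibly nonreduced root system \cite{HO}. So the transition density is a product of the known expansions in $h$-harmonics and in Jacobi polynomials of root systems.

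\begin{remark}
Since $\deg F\le2\sum w_i$, condition (i) holds whenever the boundary has maximal degree. Our theorems make no claim about unbounded domains. Nor do they cover solvable diffusions for which $\det g$ has further factors, such as the nodal cubic model of \cite{BOZ}, whose curvature is not constant.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AK} C. Albanese, A. Kuznetsov, {\it Transformations of Markov processes and classification scheme for solvable driftless diffusions}, arXiv:0710.1596.
\bibitem{Ar} M. Artin, {\it On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.
\bibitem{BOZ} D. Bakry, S. Orevkov, M. Zani, {\it Orthogonal polynomials and diffusion operators}, Ann. Fac. Sci. Toulouse Math. 30 (2021), 985--1073.
\bibitem{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Masson, 1981.
\bibitem{DX} C. Dunkl, Y. Xu, {\it Orthogonal Polynomials of Several Variables}, 2nd ed., Cambridge University Press, 2014.
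\bibitem{HO} G. Heckman, E. Opdam, {\it Root systems and hypergeometric functions I}, Compositio Math. 64 (1987), 329--352.
\bibitem{Lu} D. Luna, {\it Adh\'erences d'orbite et invariants}, Invent. Math. 29 (1975), 231--238.
\bibitem{Ma} O. Mazet, {\it Classification des semi-groupes de diffusion sur $\R$ associ\'es \`a une famille de polyn\^omes orthogonaux}, S\'eminaire de Probabilit\'es XXXI, Springer, 1997.
\bibitem{MR1} R. Mendes, M. Radeschi, {\it Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, arXiv:1908.05796.
\bibitem{MR2} R. Mendes, M. Radeschi, {\it Maximality of Laplacian algebras, with applications to invariant theory}, arXiv:2012.07914.
\bibitem{O1} S. Orevkov, {\it Two-dimensional diffusion orthogonal polynomials ordered by a weighted degree}, arXiv:2205.04949.
\bibitem{O2} S. Orevkov, {\it Diffusion orthogonal polynomials in 3-dimensional domains bounded by developable surfaces}, arXiv:2210.15100.
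\bibitem{PP} J. V. Pereira, L. Pirio, {\it An Invitation to Web Geometry}, Springer, 2015.
\bibitem{S1} L. Soukhanov, {\it On the phenomena of constant curvature in the diffusion-orthogonal polynomials}, arXiv:1409.5332.
\bibitem{S2} L. Soukhanov, {\it Diffusion-orthogonal polynomial systems of maximal weighted degree}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 511--518.
\end{thebibliography}

\appendix

\section{Results from invariant theory and analytic geometry}

\begin{theorem}[Mendes--Radeschi \cite{MR1,MR2}]\label{a:MR}
Let $\cA\subset\R[v_1,\dots,v_d]$ be a subalgebra that contains $|v|^2$, is stable under the flat Laplacian and has transcendence degree $d$. Then $\cA$ is the algebra of invariants of a finite subgroup of $O(d)$.
\end{theorem}

\begin{theorem}[Luna \cite{Lu}]\label{a:Luna}
Let a complex reductive group $\mathsf G$ act linearly on a finite-dimensional space $U$, and let $\mathsf H$ be a reductive subgroup with normalizer $\mathsf N$. Then $\C[U^{\mathsf H}]^{\mathsf N}$ is integral over the restriction of $\C[U]^{\mathsf G}$.
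\end{theorem}

We use this with $\mathsf G=O(d,\C)$ acting on a sum of tensor spaces, and with $\mathsf H$ generated by one reflection. By Weyl's theorem, the $\mathsf G$-invariants are spanned by complete contractions.

\begin{theorem}[Artin \cite{Ar}]\label{a:Artin}
A formal power series solution $\Psi(y)$ of a finite system of real analytic equations $\Phi(y,\Psi)=0$ agrees, to any prescribed order, with a convergent solution.
\end{theorem}

\begin{theorem}[see \cite{Bo}]\label{a:refl}
The ring of invariants of a finite subgroup of $O(d)$ is regular at the origin if and only if the group is generated by reflections, and it is then a polynomial ring. The exponential invariants of a Weyl group form a polynomial ring in the orbit sums of the fundamental weights. For a finite or affine reflection group, the stabilizer of a point is generated by the reflections that it contains.
\end{theorem}

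The last statement also holds for complex points: apply it to the real part and then to the imaginary part.

\end{document}
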